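\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\var}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dx}{\,dx}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathcal V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title[A short proof of the stability of Neumann problems]
{A short proof of the stability of nonlinear\\
Neumann problems in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short and elementary proof of a theorem of
Dal Maso, Ebobisse, and Ponsiglione, due to Bucur and Varchon when $p=2$.
Let $1<p\le2$, and let $\Om_h$ be uniformly bounded open subsets of $\R^2$
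whose complements have at most $m$ connected components. The theorem states
that, if $d_H(\Om_h^c,\Om^c)\to0$ and $|\Om_h|\to|\Om|$, then
$W^{1,p}(\Om_h)$ converges to $W^{1,p}(\Om)$ in the sense of Mosco, so that
the solutions of strictly monotone Neumann problems with growth of order $p$
converge strongly.

Gradients are approximated by duality, using a truncation of smooth stream
functions along finitely many circles. Functions are then recovered from
gradients by the chain rule. The proof needs no conformal mappings, no fine
properties of Sobolev functions, and no stability theorem for Dirichlet
problems.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the dependence on the bounded open set
$\Om\subset\R^2$ of the solution $u_\Om$ of the Neumann problem
\begin{equation}\label{neumann}
\begin{cases}
-\Div a(x,\nabla u)+b(x,u)=0&\text{in }\Om,\\
a(x,\nabla u)\cdot\nu=0&\text{on }\partial\Om,
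\end{cases}
\end{equation}
where $a$ and $b$ are strictly monotone and have growth of order $p$ (see
\eqref{structure} below). The question is whether $u_{\Om_h}$ tends to $u_\Om$
when the complements $\Om_h^c$ tend to $\Om^c$ in the Hausdorff metric. The
Neumann sieve \cite{mur} shows that further hypotheses are needed.

For linear equations a positive answer was given by Chenais \cite{chen} for
domains with a uniform cone property, and by Chambolle and Doveri \cite{chdo}
for planar domains whose boundaries have bounded length and a bounded number of
components. Bucur and Varchon \cite{bv1}, \cite{bv2} showed that it is enough
that $|\Om_h|\to|\Om|$ and that the number of components of $\Om_h^c$ be
bounded. Under these two hypotheses Dal Maso, Ebobisse, and Ponsiglione
\cite[Theorem~4.2]{dep} proved the Mosco convergence of $W^{1,p}(\Om_h)$ to
$W^{1,p}(\Om)$, and hence the stability of \eqref{neumann}, for all $1<p\le2$.

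The proof in \cite{dep} first treats the gradients. It works with
quasi-continuous representatives, and it relies on the stability theorem for
Dirichlet problems of \v Sver\'ak \cite{sver} and Bucur and Trebeschi
\cite{bt}, and on the smooth approximation of Sobolev functions which vanish
quasi everywhere on a closed set. It then approximates locally constant
functions by means of a separation lemma for planar sets taken from \cite{bv1},
after a reduction to the case of connected complements. Giacomini and Trebeschi
\cite{gt} later found another proof for $p<2$. They show that $W^{1,2}(\Om)$ is
dense in $W^{1,p}(\Om)$ and then invoke the theorem of Bucur and Varchon, which
was obtained through conformal mappings. We refer to \cite{ep} for $p>2$ and to
\cite{fr} for higher dimensions.

Here we prove the theorem of \cite{dep} in its full generality, without using
any of these results. The only tools, besides the basic calculus of Sobolev
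functions, are the Hahn--Banach theorem and de~Rham's characterization of
gradients. We keep the division into two steps, and each step now rests on a
single construction.

In the first step (Section~\ref{secDL}) duality reduces the approximation of
gradients to a statement about \emph{smooth} functions $v_h$ which are constant
on the components of $\Om_h^c$. We cover $\partial\Om$ by finitely many small
discs, chosen so that $v_h$ oscillates little on each boundary circle. However
many discs there are, the values of $v_h$ on all these circles form a set of
small measure. After collapsing this set of values, we can replace the function
by a constant in each disc. We take no limit of the functions $v_h$ or of the
components of $\Om_h^c$. For this reason the exponent $p=2$ needs no special
treatment, and neither do components which merge or shrink to points.

In the second step (Section~\ref{secS}) the difficulty is that a gradient
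determines a function only up to one constant on each component of $\Om$, and
that these constants cannot be adjusted separately in $\Om_h$. Given $u$
vanishing outside one component, we apply the first step to the map which equals
$(x,u(x))$ on that component and is zero elsewhere. In the limit every other
component is sent to a single point, and finitely many points can be cut off at
an arbitrarily small cost. This step uses no planar topology.

Several ingredients come from earlier work. Stream functions, or conjugates,
are used for these problems in \cite{bv2}, \cite{dt}, and \cite{dep}.
Approximation by an orthogonality argument with divergence free fields appears
in \cite{cham} and \cite{gt}. The truncation which collapses a small set of
values is used in \cite[Section~3]{gt}, for a continuous function and a fixed
domain. The choice of the circles is the classical Courant--Lebesgue lemma
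\cite{cour}. To our knowledge, the new points are the combination of the last
two devices in Lemma~\ref{flat} and the argument of the second step.

Both steps require $p\le2$, and both conclusions are false for $p>2$
\cite[Remarks~3.7 and~4.6]{dep}. Extensions to unbounded domains and to mixed
boundary conditions are deduced from the theorem in
\cite[Sections~5 and~6]{dep}, and are not repeated here.

{\small\tableofcontents}

\section{Notation and preliminaries}

We fix $1<p\le2$ and set $q:=p/(p-1)\ge2$. We write $|E|$ for the Lebesgue
measure of a subset $E$ of $\R$ or $\R^2$, $B(x,r)$ for an open disc, and $R$
for the rotation of the plane by $\pi/2$. If $u$ is defined on $\Om$, then
$u1_\Om$ is its extension by zero to $\R^2$. The material in this section is
standard.

\subsection{Deny-Lions spaces}
For an open set $\Om\subset\R^2$ let
\begin{align*}
L^{1,p}(\Om)&:=\{u\in L^p_{\rm loc}(\Om):\nabla u\in L^p(\Om,\R^2)\},\\
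\V(\Om)&:=\{F\in C_c^\infty(\Om,\R^2):\Div F=0\}.
\end{align*}
The fields in $\V(\Om)$ are extended by zero to $\R^2$. De~Rham's theorem,
which holds on arbitrary open sets (see, e.g., \cite[Lemma~III.1.1]{galdi}),
says that for $G\in L^p(\Om,\R^2)$
\begin{equation}\label{derham}
G=\nabla u\ \text{ for some }u\in L^{1,p}(\Om)
\quad\Longleftrightarrow\quad
\int_\Om G\cdot F\dx=0\quad\forall F\in\V(\Om).
\end{equation}

\subsection{Cut-off functions}
Let $U\subset\R^2$ be bounded and open, let $P\subset\R^2$ be finite, and let
$\e>0$. Then there is $\var\in C_c^\infty(\R^2)$ such that
\begin{equation}\label{cutoff}
0\le\var\le1,\qquad \var=0\ \text{ on }P,\qquad
\|\var-1\|_{W^{1,p}(U)}<\e.
\end{equation}
Indeed, the function $\theta_k(x):=\min\{1,k^{-1}\log^+(1/|x|)\}$ equals $1$
near the origin, and it tends to $0$ in $W^{1,2}(\R^2)$, since
$\int|\nabla\theta_k|^2\dx=2\pi/k$. As $p\le2$, the products
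$\prod_{y\in P}(1-\theta_k(\cdot-y))$ tend to $1$ in $W^{1,p}(U)$. It suffices
to take $k$ large, to mollify, and to multiply by a cut-off function equal to
$1$ on $U$.

\subsection{Convergence of sets}
Let $d_H$ be the Hausdorff distance. The hypotheses of the main theorem on the
open sets $\Om_h$, $\Om\subset\R^2$ are the following:
\begin{itemize}
\item[($H_1$)] the sets $\Om_h$ lie in a fixed disc, and
$d_H(\Om_h^c,\Om^c)\to0$;
\item[($H_2$)] $|\Om_h|\to|\Om|$;
\item[($H_3$)] $\Om_h^c$ has at most $m$ connected components, with $m$
independent of $h$.
\end{itemize}
A compact subset of $\Om$ has positive distance from $\Om^c$, so ($H_1$) implies
that
\begin{equation}\label{compact}
\text{every compact subset of $\Om$ lies in $\Om_h$ for all large $h$.}
\end{equation}
Hence $\Om$ is bounded and $|\Om\setminus\Om_h|\to0$. Since
$|\Om_h\setminus\Om|=|\Om_h|-|\Om|+|\Om\setminus\Om_h|$, by ($H_2$) the
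symmetric differences satisfy
\begin{equation}\label{measure}
|\Om_h\triangle\Om|\to0.
\end{equation}

\subsection{Mosco convergence}
A sequence $(S_h)$ of closed subspaces of a Banach space converges to a closed
subspace $S$ in the sense of Mosco \cite{mosco} if
\begin{itemize}
\item[($M_1$)] each element of $S$ is the strong limit of a sequence
$Z_h\in S_h$;
\item[($M_2$)] whenever $Z_h\in S_h$, the limit of every weakly convergent
subsequence of $(Z_h)$ belongs to $S$.
\end{itemize}
As in \cite{dep}, we apply this notion to the spaces
\begin{align*}
X_\Om&:=\{(u1_\Om,\nabla u1_\Om):u\in W^{1,p}(\Om)\}\subset L^p(\R^2,\R^3),\\
Y_\Om&:=\{\nabla u1_\Om:u\in L^{1,p}(\Om)\}\subset L^p(\R^2,\R^2).
\end{align*}

\begin{lemma}\label{easy}
If \eqref{compact} and \eqref{measure} hold, then {\rm($M_2$)} holds both for
$X_{\Om_h}$, $X_\Om$ and for $Y_{\Om_h}$, $Y_\Om$.
\end{lemma}

\begin{proof}
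Let $Z_h\rightharpoonup Z$ along a subsequence. In both cases
$\|Z_h\|_{L^1(\Om^c)}\le\|Z_h\|_{L^p}|\Om_h\setminus\Om|^{1/q}\to0$, so $Z=0$
a.e.\ in $\Om^c$. Let $F\in C_c^\infty(\Om,\R^2)$. If $Z_h\in X_{\Om_h}$, then
by \eqref{compact} $Z_h$ is orthogonal to $(\Div F,F)$ for large $h$. Hence so
is $Z$, and $Z\in X_\Om$ by the definition of weak derivatives. If
$Z_h\in Y_{\Om_h}$, we find in the same way that $Z$ is orthogonal to
$\V(\Om)$, and $Z\in Y_\Om$ by \eqref{derham}.
\end{proof}

\subsection{Stability of Neumann problems}
Let $a\colon\R^2\times\R^2\to\R^2$ be a Carath\'eodory function such that, for
a.e.\ $x$ and all $\xi\ne\xi'$,
\begin{equation}\label{structure}
\begin{gathered}
(a(x,\xi)-a(x,\xi'))\cdot(\xi-\xi')>0,\\
|a(x,\xi)|\le\alpha(x)+c_2|\xi|^{p-1},\qquad
a(x,\xi)\cdot\xi\ge c_1|\xi|^p-\beta(x),
\end{gathered}
\end{equation}
where $c_1,c_2>0$, $\alpha\in L^q(\R^2)$, and $\beta\in L^1(\R^2)$. Let
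$b\colon\R^2\times\R\to\R$ have the same properties, with $\xi,\xi'\in\R$. Then
$A(x,(t,\xi)):=(b(x,t),a(x,\xi))$ satisfies \eqref{structure} on $\R^3$, with
different data. With $S:=X_\Om$ and $Z:=(u1_\Om,\nabla u1_\Om)$, the weak form
of \eqref{neumann} is
\begin{equation}\label{weak}
Z\in S,\qquad\int_{\R^2}A(x,Z)\cdot W\dx=0\quad\forall W\in S.
\end{equation}
The choice $A:=a$, $S:=Y_\Om$, $Z:=\nabla u1_\Om$ gives instead the weak form of
\begin{equation}\label{neumann0}
-\Div a(x,\nabla u)=0\ \text{ in }\Om,\qquad
a(x,\nabla u)\cdot\nu=0\ \text{ on }\partial\Om.
\end{equation}
In both cases \eqref{weak} has exactly one solution, by the theory of monotone
operators \cite{lions}. The next lemma is well known (see \cite{mosco} and
\cite[Theorem~2.3 and Lemma~2.4]{dep}). We include a proof for completeness.

\begin{lemma}\label{stab}
Suppose that $S_h$ converges to $S$ in the sense of Mosco, and let $Z_h$ and
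$Z$ solve \eqref{weak} in $S_h$ and in $S$. Then $Z_h\to Z$ strongly in $L^p$.
\end{lemma}

\begin{proof}
Testing with $Z_h$ shows that $Z_h$ is bounded in $L^p$, so $A(x,Z_h)$ is
bounded in $L^q$. By ($M_1$) there are $W_h\in S_h$ with $W_h\to Z$. By
\eqref{weak} the functions $g_h:=(A(x,Z_h)-A(x,Z))\cdot(Z_h-Z)\ge0$ satisfy
\[
\int_{\R^2}g_h\dx=\int_{\R^2}A(x,Z_h)\cdot(W_h-Z)\dx
-\int_{\R^2}A(x,Z)\cdot Z_h\dx.
\]
Both terms tend to $0$, the second one by ($M_2$) and \eqref{weak}. Thus every
subsequence has a further subsequence along which $g_h$ tends to $0$ a.e.\ and
is dominated in $L^1$. By \eqref{structure} and Young's inequality there is a
constant $M$ such that
\[
|Z_h|^p\le M\,(g_h+|\beta|+|\alpha|^q+|Z|^p).
\]
So $Z_h(x)$ is bounded for a.e.\ $x$, and by continuity and strict monotonicity
of $A(x,\cdot)$ its only cluster point is $Z(x)$. We conclude by dominated
convergence.
\end{proof}

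\section{Mosco convergence of Deny-Lions spaces}\label{secDL}

This section contains the first step, the approximation of gradients.

\begin{theorem}\label{thmY}
Assume {\rm($H_1$)--($H_3$)}. Then $Y_{\Om_h}$ converges to $Y_\Om$ in the sense
of Mosco.
\end{theorem}

All the geometry of the proof is contained in the following lemma.

\begin{lemma}\label{flat}
Let $0<\delta<1$, let $C_1,\dots,C_m\subset\R^2$ be connected, and let
$K\subset\R^2$ be a compact set such that
$\dist(x,C_1\cup\dots\cup C_m)\le\delta$ for every $x\in K$. Let
$v\in C_c^\infty(\R^2)$ be constant on each $C_i$, and set
\[
\e:=\Bigl(\frac{4\pi}{|\log\delta|}\int_{\R^2}|\nabla v|^2\dx\Bigr)^{1/2}.
\]
Then there is a Lipschitz function $w\colon\R^2\to\R$ such that
\begin{itemize}
\item[(i)] $\nabla w=0$ in a neighbourhood of $K$;
\item[(ii)] $|\nabla w|\le|\nabla v|$ a.e.\ in $\R^2$;
\item[(iii)] $|w(x)-v(x)|\le4m\e$ whenever $\dist(x,K)\ge\sqrt\delta$.
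\end{itemize}
\end{lemma}

\begin{proof}
{\it Step 1: choice of the discs.}
For every $x\in K$ the Cauchy--Schwarz inequality gives
\[
\int_\delta^{\sqrt\delta}\Bigl(\int_{\partial B(x,r)}|\nabla v|\,ds\Bigr)^2
\frac{dr}{r}\le2\pi\|\nabla v\|_{L^2}^2
=\e^2\int_\delta^{\sqrt\delta}\frac{dr}{r}.
\]
Hence there is $r_x\in(\delta,\sqrt\delta)$ such that the oscillation of $v$ on
$\partial B(x,r_x)$ is at most $\e$. From the discs $B(x,r_x)$ we extract a
finite cover $D_1,\dots,D_n$ of $K$ in which no disc is contained in another.
Each set $I_j:=v(\partial D_j)$ is a compact interval of length at most $\e$.
If two closed discs meet and neither contains the other, then their boundary
circles meet. Therefore
\begin{equation}\label{overlap}
\overline D_j\cap\overline D_k\ne\emptyset
\quad\Longrightarrow\quad I_j\cap I_k\ne\emptyset.
\end{equation}

{\it Step 2: the set $E:=I_1\cup\dots\cup I_n$ satisfies $|E|\le4m\e$.}
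Each $D_j$ is centred in $K$ and has radius greater than $\delta$, so it meets
some $C_i$. Since $C_i$ is connected, $j$ belongs to one of the two classes
\[
J_i:=\{j:\partial D_j\cap C_i\ne\emptyset\},\qquad
J_i':=\{j:\emptyset\ne C_i\subset D_j\}.
\]
The intervals $I_j$ with $j\in J_i$ all contain the value of $v$ on $C_i$. The
intervals $I_j$ with $j\in J_i'$ meet pairwise, by \eqref{overlap}. So, for each
of these $2m$ classes, the union of the corresponding intervals has diameter at
most $2\e$. This proves the bound.

{\it Step 3: truncation.}
Let $T(t):=\int_0^t1_{\R\setminus E}(s)\,ds$. This function is $1$-Lipschitz,
satisfies $|T(t)-t|\le|E|$, and takes a constant value $t_j$ on each $I_j$. We
define
\[
w:=t_j\ \text{ on }\overline D_j\quad(j=1,\dots,n),\qquad
w:=T\circ v\ \text{ on }\R^2\setminus(D_1\cup\dots\cup D_n).
\]
These definitions are compatible, because $T\circ v=t_j$ on $\partial D_j$ and,
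by \eqref{overlap}, $t_j=t_k$ whenever $\overline D_j$ meets $\overline D_k$.
Thus $w$ is Lipschitz on each of finitely many closed sets covering the plane,
and hence on the plane. Property (i) holds on $\bigcup_jD_j$. Near a point
lying on none of the circles, $w$ is either constant or equal to $T\circ v$,
which gives (ii). Finally, a point with $\dist(x,K)\ge\sqrt\delta$ belongs to no
$D_j$, so (iii) follows from Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmY}]
By Lemma~\ref{easy} only ($M_1$) has to be proved. Given $u\in L^{1,p}(\Om)$, we
claim that
\begin{equation}\label{dual}
\mu_h:=\sup\Bigl\{\int_\Om\nabla u\cdot F\dx:\
F\in\V(\Om_h),\ \|F\|_{L^q}\le1\Bigr\}\longrightarrow0.
\end{equation}

Take any sequence $F_h\in\V(\Om_h)$ with $\|F_h\|_{L^q}\le1$. As $F_h$ is
smooth, compactly supported, and divergence free in the whole plane, we have
$F_h=R\nabla v_h$ for some $v_h\in C_c^\infty(\R^2)$. The function $v_h$ is
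locally constant in a neighbourhood of $\Om_h^c$, hence constant on each
component of $\Om_h^c$. Moreover $\|\nabla v_h\|_{L^2}\le|\Om_h|^{1/2-1/q}$ is
bounded, because $q\ge2$. For large $h$ we apply Lemma~\ref{flat} to $v_h$ and to
the components of $\Om_h^c$, with $K:=\partial\Om$ and
$\delta:=d_H(\Om_h^c,\Om^c)+1/h$. Let $w_h$ be the resulting function.

By (i), the restrictions to $\Om$ of sufficiently fine mollifications of
$R\nabla w_h$ belong to $\V(\Om)$. They converge to $R\nabla w_h$ in
$L^q(\Om,\R^2)$, so $\int_\Om\nabla u\cdot R\nabla w_h\dx=0$. By (iii),
$v_h-w_h\to0$ uniformly on compact subsets of $\Om$, and by (ii),
$\|\nabla(v_h-w_h)\|_{L^q}\le2$. Hence $\nabla(v_h-w_h)\rightharpoonup0$ weakly
in $L^q(\Om,\R^2)$, and
\[
\int_\Om\nabla u\cdot F_h\dx=\int_\Om\nabla u\cdot R\nabla(v_h-w_h)\dx
\longrightarrow0.
\]
This proves \eqref{dual}.

By the Hahn--Banach theorem there is $G_h\in L^p(\Om_h,\R^2)$, with
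$\|G_h\|_{L^p}=\mu_h$, such that $\nabla u1_\Om-G_h$ is orthogonal to
$\V(\Om_h)$. By \eqref{derham} there is $u_h\in L^{1,p}(\Om_h)$ with
$\nabla u_h=\nabla u1_\Om-G_h$ in $\Om_h$. Then
\[
\|\nabla u_h1_{\Om_h}-\nabla u1_\Om\|_{L^p}
\le\mu_h+\|\nabla u\|_{L^p(\Om\setminus\Om_h)}\longrightarrow0.\qedhere
\]
\end{proof}

\section{Mosco convergence of Sobolev spaces}\label{secS}

The second step is the following theorem, which passes from gradients to
functions and makes no assumption on the components of $\Om_h^c$.

\begin{theorem}\label{transfer}
Let $\Om_h$ and $\Om$ be bounded open subsets of $\R^2$ satisfying
\eqref{compact} and \eqref{measure}. If {\rm($M_1$)} holds for $Y_{\Om_h}$,
$Y_\Om$, then it holds for $X_{\Om_h}$, $X_\Om$.
\end{theorem}

Before proving it, we deduce the main theorem.

\begin{theorem}\label{main}
Let $1<p\le2$, and let $\Om_h$ and $\Om$ be open subsets of $\R^2$ satisfying
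{\rm($H_1$)--($H_3$)}. Then $X_{\Om_h}$ converges to $X_\Om$ in the sense of
Mosco. Moreover, for all $a$ and $b$ as in \eqref{structure}, the solutions of
\eqref{neumann} satisfy
\[
u_{\Om_h}1_{\Om_h}\to u_\Om1_\Om\quad\text{and}\quad
\nabla u_{\Om_h}1_{\Om_h}\to\nabla u_\Om1_\Om\qquad\text{strongly in }L^p.
\]
The convergence of the gradients holds also for the solutions of
\eqref{neumann0}.
\end{theorem}

\begin{proof}
Lemma~\ref{easy} gives ($M_2$), and Theorems~\ref{thmY} and~\ref{transfer} give
($M_1$). The statements about solutions follow from Lemma~\ref{stab}, applied to
$X_{\Om_h}$ and to $Y_{\Om_h}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
For $u\in W^{1,p}(\Om)$ let $d_h(u)$ be the distance in $L^p$ from
$(u1_\Om,\nabla u1_\Om)$ to $X_{\Om_h}$. We must show that $d_h(u)\to0$. The
$d_h$ are seminorms bounded by the norm of $W^{1,p}(\Om)$. So the functions $u$
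with $d_h(u)\to0$ form a closed linear subspace, and the same is true along any
fixed subsequence. By linearity and density we may therefore assume that $u$ is
bounded and vanishes outside one component $U_0$ of $\Om$. Let $U_1,U_2,\dots$
be the other components, if any; there are at most countably many. It is enough
to show that every subsequence has a further subsequence along which
$d_h(u)\to0$. We do not relabel subsequences.

{\it Step 1: approximation of the graph of $u$.}
Define $f\in W^{1,p}(\Om,\R^3)$ by
\[
f(x):=(x,u(x))\ \text{ in }U_0,\qquad f:=0\ \text{ in }\Om\setminus U_0.
\]
The hypothesis, applied to the three coordinates of $f$, gives
$f_h\in L^{1,p}(\Om_h,\R^3)$ such that
\begin{equation}\label{gradf}
\nabla f_h1_{\Om_h}\to\nabla f1_\Om\qquad\text{strongly in }L^p.
\end{equation}
Fix discs $B_i\subset\subset U_i$, and let $y_h^i\in\R^3$ be the mean value of
$f_h-f$ on $B_i$, which is defined for large $h$ by \eqref{compact}. Subtracting
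a constant from $f_h$, we may assume that $y_h^0=0$. We set $f_h:=0$ outside
$\Om_h$.

Every compact subset of $U_i$ lies in a smooth connected open set $V$ with
$B_i\subset V\subset\subset U_i$. By \eqref{compact}, \eqref{gradf}, and the
Poincar\'e inequality in $V$, we have $f_h-f-y_h^i\to0$ in
$L^p_{\rm loc}(U_i,\R^3)$. A diagonal argument gives a subsequence along which,
for every $i$, this convergence holds a.e.\ in $U_i$ and $y_h^i$ has a limit
$y^i$ in the one-point compactification $\R^3\cup\{\infty\}$. We fix this
subsequence for the rest of the proof. Then
\begin{equation}\label{ae}
f_h\to f^*\ \text{ a.e.\ in }\Om,\qquad\text{where}\quad
f^*(x):=\begin{cases}(x,u(x))&\text{in }U_0,\\
y^i&\text{in }U_i,\ i\ge1.\end{cases}
\end{equation}

{\it Step 2: $d_h(\Phi(f^*))\to0$ for every $\Phi\in C_c^\infty(\R^3)$.}
We extend $\Phi$ and $\nabla\Phi$ continuously by the value $0$ at $\infty$. By
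the chain rule $\Phi(f_h)$ belongs to $W^{1,p}(\Om_h)$ and has gradient
$\nabla\Phi(f_h)\nabla f_h$. Likewise $\Phi(f^*)$ belongs to $W^{1,p}(\Om)$ and
has gradient $\nabla\Phi(f^*)\nabla f$; note that on $U_i$, $i\ge1$, this
function is constant and $\nabla f=0$. After extension by zero, the difference
of the two functions and the difference of their gradients are
\begin{gather*}
\Phi(f_h)\,(1_{\Om_h}-1_\Om)+\bigl(\Phi(f_h)-\Phi(f^*)\bigr)1_\Om,\\
\nabla\Phi(f_h)\,(\nabla f_h1_{\Om_h}-\nabla f1_\Om)
+\bigl(\nabla\Phi(f_h)-\nabla\Phi(f^*)\bigr)\nabla f1_\Om.
\end{gather*}
In each line the first term tends to $0$ in $L^p$, by \eqref{measure} and
\eqref{gradf} respectively. So does the second term, by \eqref{ae} and dominated
convergence.

{\it Step 3: $u$ is a limit in $W^{1,p}(\Om)$ of functions $\Phi(f^*)$.}
Let $P_n\subset\R^2$ be the finite set obtained by projecting onto the first two
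coordinates those points $y^i$, $1\le i\le n$, which are different from
$\infty$. Let $\var_n$ satisfy \eqref{cutoff} with $U=U_0$, $P=P_n$, and
$\e=1/n$. Fix $\tau\in C_c^\infty(\R)$ with $\tau(t)=t$ for
$|t|\le\|u\|_\infty$, and set
\[
\Phi_n(x,t):=\var_n(x)\,\tau(t),\qquad(x,t)\in\R^2\times\R.
\]
In $U_0$ we have $\Phi_n(f^*)=\var_nu$. This tends to $u$ in $W^{1,p}(U_0)$,
because $u$ is bounded, $0\le\var_n\le1$, and $\var_n\to1$ in $W^{1,p}(U_0)$. In
$\Om\setminus U_0$ the function $\Phi_n(f^*)$ is locally constant, is bounded by
$\|\tau\|_\infty$, and vanishes on $U_i$ for $1\le i\le n$. By dominated
convergence it tends to $0$ in $W^{1,p}(\Om\setminus U_0)$.

Thus $\Phi_n(f^*)\to u$ in $W^{1,p}(\Om)$. By Step~2 and the closedness noted at
the beginning, $d_h(u)\to0$ along our subsequence.
\end{proof}

\begin{remark}
The two steps prove slightly more than was stated. Hypothesis ($H_3$) enters
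only through Lemma~\ref{flat}(iii). So Theorems~\ref{thmY} and~\ref{main} remain
true if $\Om_h^c$ has $m_h$ components, provided $m_h^2/|\log\delta_h|\to0$ for
some positive numbers $\delta_h\to0$ with $d_H(\Om_h^c,\Om^c)\le\delta_h$. In
Theorem~\ref{transfer} the dimension and the bound on $p$ enter only through
\eqref{cutoff}. Since $\theta_k\to0$ in $W^{1,N}(\R^N)$ for every $N\ge2$, that
theorem holds in $\R^N$ for $1<p\le N$, with the same proof.
\end{remark}

\end{document}
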